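# A short proof that a set of words of rank two has a unique primitive root

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castiglione, Fici and Restivo proved that a set of words of rank two has a unique primitive root. They also proved that the intersection of two distinct 2-maximal submonoids of a free monoid is trivial or generated by one primitive word. We derive both results from a single lemma with a two-paragraph proof. The proof does not use free hulls, the Defect Theorem or the Graph Lemma. In a separate section, the same method gives a sharp linear bound on the length of the generator, which proves both conjectures of their paper.

## 1. Introduction

### The theorems

Let $A^*$ be the free monoid over an alphabet $A$, with empty word $\varepsilon$. A nonempty word is *primitive* if it is not a power of a shorter word. The *rank* of $S\subseteq A^*$ is the least cardinality of a set $F$ with $S\subseteq F^*$.

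A submonoid $M$ generated by at most two words is *2-maximal* if $M\subseteq\{p,q\}^*$ always implies $M=\{p,q\}^*$. A *primitive pair* is a two-element set that is the basis of a 2-maximal submonoid. A *primitive root* of a set $S$ of rank 2 is a primitive pair $X$ with $S\subseteq X^*$. As in the proof in [2], a root of such a set is understood to have two elements.

**Theorem A** ([2, Theorem 9]). *Every finite or infinite set of words of rank 2 has exactly one primitive root.*

**Theorem B** ([2, Theorem 6]). *The intersection of two distinct 2-maximal submonoids is either $\{\varepsilon\}$ or $z^*$ for a primitive word $z$.*

### The known proof

Both theorems are due to Castiglione, Fici and Restivo [1, 2], and theirs is the only proof I know of. Castiglione and Holub [3], who treat 3-maximal monoids, quote Theorem B without reproving it.

The proof in [1, 2] rests on three external results: Tilson's theorem, which gives the existence of free hulls, the Defect Theorem, and the Graph Lemma. It also needs two preliminary propositions, stating that maximal monoids have bifix bases and are pure.

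It then distinguishes whether the two bases $X$ and $U$ meet, and it analyses two hypothetical minimal generators of $X^*\cap U^*$. The Graph Lemma is applied to sets of three, four and five words. The last set contains an auxiliary word that measures the overhang between two factorizations.

Two related results are not used below. Karhumäki [7] described the intersection of two arbitrary free submonoids of rank two; see Holub and Starosta [6] for a shorter proof. Kent [8] and Louder and McReynolds [9] proved the free-group analogue of our Lemma 1: if two rank-two subgroups have an intersection of rank two, then their join has rank two.

### What is new

**A simpler proof (Section 2).** We never analyse the generators of the intersection. We observe that the four given words begin with at most two different letters, and we remove any other letter by gluing it to its left neighbour. This replaces the three external results, the two preliminary propositions, the case distinction on $X\cap U$ and the auxiliary word. The primitivity of $z$ follows from the same lemma.

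The only fact we quote is the following textbook one, which [2] also uses (see [10, Section 1.3]).

> **(C)** Every nonempty word is a power of a unique primitive word. Two nonempty words commute if and only if they are powers of the same primitive word.

**A sharp bound (Section 3).** If $\{x,y\}$ and $\{u,v\}$ are the bases in Theorem B, then [2, Proposition 7] gives $|z|<(|x|+|y|)(|u|+|v|)$. We prove $|z|\le |x|+|y|+|u|+|v|-3$. This is not needed for Theorems A and B.

### Credit for the ingredients

Replacing a pair of letters that never crosses a factor boundary by a fresh letter is the "non-crossing pair compression" of Jeż [5]. Absorbing a generator that begins no word into its predecessor is the idea behind the classical proof of the Defect Theorem [4], [10, Section 1.2]. Looking at the point where two factorizations branch is standard for marked morphisms [3, 6], and it also occurs in [2]. The simplification comes from applying these ideas directly to letters, in one induction.

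## 2. The proof

**Lemma 1.** *Let $x,y,u,v$ be nonempty words, not necessarily distinct. Suppose that $\{x,y\}^*\cap\{u,v\}^*$ contains words $s,t$ with $st\ne ts$. Then $x,y,u,v\in\{p,q\}^*$ for some words $p,q$.*

*Proof.* Let $I$ be the set of first letters of $x$ and $y$, and let $J$ be the set of first letters of $u$ and $v$.

*Step 1: $|I\cup J|\le 2$.* The first letter of $s$ lies in $I\cap J$, so this is clear unless $|I|=|J|=2$. In that case, write $st$ and $ts$ as products of $x$ and $y$, and cancel their common leading factors. The two words are different and have the same length, so one continues with $x$ and the other with $y$. Hence $I$ is the pair of letters at the first position where $st$ and $ts$ differ. The same is true of $J$, so $I=J$.

*Step 2: induction on $|xyuv|$, over all alphabets.* If every letter of $xyuv$ lies in $I\cup J$, take $\{p,q\}=I\cup J$. Otherwise $xyuv$ has two consecutive letters $ac$ with $a\in I\cup J$ and $c\notin I\cup J$. Occurrences of $ac$ cannot overlap, since $a\ne c$. For a word $w$, let $w'$ be the result of replacing every occurrence of $ac$ by a new letter $e$. None of $x,y,u,v$ begins with $c$, so in a product of these words no occurrence of $ac$ crosses a boundary between factors. Therefore
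$$s',t'\in\{x',y'\}^*\cap\{u',v'\}^*\qquad\text{and}\qquad |x'y'u'v'|<|xyuv|.$$
The morphism $\varphi$ that sends $e$ to $ac$ and fixes the other letters satisfies $\varphi(w')=w$. In particular $s't'\ne t's'$. By induction $x',y',u',v'\in\{p,q\}^*$ for some $p,q$, and so $x,y,u,v\in\{\varphi(p),\varphi(q)\}^*$. ∎

If $\{x,y\}^*$ and $\{u,v\}^*$ are both 2-maximal, the conclusion forces both to equal $\{p,q\}^*$. Thus:

> **(∗)** Two 2-maximal submonoids that share two noncommuting words are equal.

**Proof of Theorem A.** Let $S$ have rank 2.

*Uniqueness.* By (C), $S$ contains two noncommuting words. By (∗), any two primitive roots of $S$ generate the same monoid. Each is the basis of that monoid, so they are equal.

*Existence.* Choose $x,y$ with $S\subseteq\{x,y\}^*$ and $|xy|$ minimal. Suppose that $x$ and $y$ are written as products of words $p,q$. Both $p$ and $q$ are nonempty and are used, because $S$ has rank 2. Since $|pq|\ge|xy|$, each is used exactly once, so $\{p,q\}=\{x,y\}$. Hence $\{x,y\}^*$ is 2-maximal. Minimality also shows that neither of $x,y$ is a prefix of the other, so $\{x,y\}$ is its basis. ∎

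**Proof of Theorem B.** Let $N=\{x,y\}^*\cap\{u,v\}^*$ be the intersection, with $x,y,u,v$ nonempty, and suppose $N\neq\{\varepsilon\}$. By (∗), any two words of $N$ commute. By (C), $N\subseteq z^*$ for a primitive word $z$, and $z^n\in N$ for some $n\ge1$. It remains to show that $z\in N$.

We claim that $x,y,z\in\{p,q\}^*$ for some $p,q$. If $x\in z^*$, take $\{p,q\}=\{y,z\}$. Otherwise $x$ and $z^n$ are noncommuting words of $\{x,y\}^*\cap\{x,z\}^*$, and Lemma 1 gives the claim.

By 2-maximality, $\{p,q\}^*=\{x,y\}^*$, so $z\in\{x,y\}^*$. By symmetry $z\in\{u,v\}^*$. Hence $N=z^*$. ∎

This completes the proof of both theorems.

**Example.** The monoids $\{abca,bc\}^*$ and $\{a,bcabc\}^*$, taken from [2], share the noncommuting words $abcabc$ and $bcabca$. Here $I=J=\{a,b\}$. Replacing $bc$ by $e$ gives the pairs $\{aea,e\}$ and $\{a,eae\}$, which use only two letters. So the proof of Lemma 1 returns $\{p,q\}=\{a,bc\}$.

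## 3. A further consequence: the sharp length bound

**Theorem C.** *Let $x,y,u,v$ be nonempty words such that $\{x,y,u,v\}$ has rank at least 3. Then every primitive word $z\in\{x,y\}^*\cap\{u,v\}^*$ satisfies*
$$|z|\le |x|+|y|+|u|+|v|-3.$$

The compression in Step 2 reduces this to the following case. We write $|w|_d$ for the number of occurrences of the letter $d$ in $w$.

**Lemma 2.** *Let $x,y,u,v$ be words over a three-letter alphabet $\{a,b,c\}$ that begin with $a,b,a,c$ respectively. If $z\in\{x,y\}^*\cap\{u,v\}^*$ is primitive, then $|z|_d\le|xyuv|_d-1$ for each $d\in\{a,b,c\}$.*

The bipartite graph in the proof is modelled on those used for subgroups of free groups by Dicks [11] and in [9].

*Proof.* Write $z=z_0\cdots z_{n-1}$, with indices modulo $n$. Fix one factorization of $z$ over $\{x,y\}$ and one over $\{u,v\}$. Let $L(i)$ be the word that runs from position $i$ to the end of the $\{x,y\}$-factor containing that position. Define $R(i)$ in the same way from the $\{u,v\}$-factorization. Both words begin with $z_i$.

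Define a bipartite multigraph $G$, with disjoint left and right sides, as follows.

- The left vertices are the words that are nonempty suffixes of $x$ or $y$.
- The right vertices are the words that are nonempty suffixes of $u$ or $v$.
- Each position $i$ is an edge joining $L(i)$ to $R(i)$.

The number of vertices beginning with a letter $d$ is at least 1 and at most $|xyuv|_d$. These vertices span exactly $|z|_d$ edges. So it suffices to prove that $G$ is a forest.

Suppose not, and let $C$ be the edge set of a shortest cycle, where two parallel edges count as a cycle. Edges with a common vertex carry the same letter. Hence there is a letter $d$ with $z_i=d$ for all $i\in C$. We show that $C+1$ is also a shortest cycle.

Let two edges $i,j\in C$ meet at a left vertex. If this vertex has length at least 2, then $L(i+1)=L(j+1)$. Otherwise the vertex is the one-letter word $d$, and $L(i+1),L(j+1)\in\{x,y\}$. Call the vertex *split* if $L(i+1)\ne L(j+1)$. Thus at most one left vertex of the cycle is split, and at such a vertex
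$$\{z_{i+1},z_{j+1}\}=\{a,b\}.$$
Define split right vertices in the same way, using $R$. At most one right vertex is split, and there $\{z_{i+1},z_{j+1}\}=\{a,c\}$. At every other vertex of the cycle, $z_{i+1}=z_{j+1}$.

Mark the edges $i\in C$ with $z_{i+1}=b$. A marked edge meets an unmarked one precisely at a split left vertex. Around a cycle this happens an even number of times, and here it can happen at most once. So no left vertex is split. The same argument with $c$ in place of $b$ shows that no right vertex is split.

The edges $i+1$ for $i\in C$ therefore form a closed walk with $|C|$ distinct edges. Such a walk contains a cycle, so by minimality it is itself a shortest cycle.

By iteration, $C+k$ is a cycle for every $k\ge0$. Taking distinct $i,j\in C$, we get $z_{i+k}=z_{j+k}$ for all $k$. Thus $z$ equals a nontrivial rotation of itself, that is, $z=fg=gf$ with $f,g$ nonempty. By (C), this contradicts the primitivity of $z$. ∎

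**Proof of Theorem C.** As long as some letter of $xyuv$ begins none of $x,y,u,v$, apply the replacement of Step 2 to $x,y,u,v$ and $z$. This shortens $xyuv$ and preserves both factorizations of $z$.

We end with words $\bar x,\bar y,\bar u,\bar v$, a word $\bar z\in\{\bar x,\bar y\}^*\cap\{\bar u,\bar v\}^*$, and a nonerasing morphism $\varphi$ that maps each of these five words to the original one. The word $\bar z$ is primitive because $\varphi(\bar z)=z$ is. The set of letters in use is $B=I\cup J$, where $I$ and $J$ are now the sets of first letters of $\bar x,\bar y$ and of $\bar u,\bar v$.

Since $x,y,u,v\in\varphi(B)^*$, the rank hypothesis gives $|B|\ge3$. The first letter of $\bar z$ lies in $I\cap J$. Hence $I=\{a,b\}$ and $J=\{a,c\}$ for three distinct letters $a,b,c$. After reordering each pair if necessary, Lemma 2 applies, and
$$|z|=\sum_{d\in B}|\bar z|_d\,|\varphi(d)|\le\sum_{d\in B}\bigl(|\bar x\bar y\bar u\bar v|_d-1\bigr)|\varphi(d)|=|xyuv|-|\varphi(abc)|\le|xyuv|-3.$$
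∎

A *bi-root* of a primitive word $w$ is a primitive pair $\{x,y\}$ with $w\in\{x,y\}^*$. Its *size* is $|x|+|y|$. By [2, Theorem 14], $w$ has at most one bi-root of size less than $\sqrt{|w|}$.

Conjecture 1 of [2] states that $|z|<|x|+|y|+|u|+|v|$ in Theorem B. Conjecture 2 states that $\sqrt{|w|}$ can be replaced by $|w|/2$. Both follow from the next corollary.

**Corollary.**

1. *If $\{x,y\}$ and $\{u,v\}$ are distinct primitive pairs and $\{x,y\}^*\cap\{u,v\}^*=z^*$ with $z$ primitive, then $|z|\le|x|+|y|+|u|+|v|-3$.*
2. *A primitive word $w$ has at most one bi-root of size less than $(|w|+3)/2$.*

*Both bounds are sharp for arbitrarily long words.*

*Proof.* By 2-maximality, the union of two distinct primitive pairs has rank at least 3. Theorem C then gives (1). It also shows that the sizes of two distinct bi-roots of $w$ sum to at least $|w|+3$, which gives (2).

For sharpness, let $n\ge1$. If $a,bc^n\in\{p,q\}^*$, then one of $p,q$ is $a$. The word $bc^n$ is then a power of the other one, and hence equal to it. So $\{a,bc^n\}$ is a primitive pair, and likewise so is $\{a^nb,c\}$.

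Both pairs have size $n+2$, and both are bi-roots of the primitive word $a^nbc^n$. By Theorem B, this word generates the intersection of the two monoids. Its length is $2n+1=2(n+2)-3$. ∎

## References

Statement numbers for [2] refer to the arXiv version.

[1] G. Castiglione, G. Fici, A. Restivo, *On sets of words of rank two*, WORDS 2019; arXiv:1810.02182.

[2] G. Castiglione, G. Fici, A. Restivo, *Primitive sets of words*, Theoret. Comput. Sci. 866 (2021), 25–36; arXiv:2005.10668.

[3] G. Castiglione, Š. Holub, *The intersection of 3-maximal submonoids*, arXiv:2008.01824.

[4] J. Berstel, D. Perrin, J.-F. Perrot, A. Restivo, *Sur le théorème du défaut*, J. Algebra 60 (1979), 169–180.

[5] A. Jeż, *Recompression: a simple and powerful technique for word equations*, J. ACM 63 (2016); arXiv:1203.3705.

[6] Š. Holub, Š. Starosta, *Binary intersection formalized*, arXiv:2006.16711.

[7] J. Karhumäki, *A note on intersections of free submonoids of a free monoid*, Semigroup Forum 29 (1984), 183–205.

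[8] R. P. Kent IV, *Intersections and joins of free groups*, Algebr. Geom. Topol. 9 (2009); arXiv:0802.0033.

[9] L. Louder, D. B. McReynolds, *Graphs of subgroups of free groups*, Algebr. Geom. Topol. 9 (2009).

[10] M. Lothaire, *Combinatorics on Words*, Addison-Wesley, 1983.

[11] W. Dicks, *Equivalence of the strengthened Hanna Neumann conjecture and the amalgamated graph conjecture*, Invent. Math. 117 (1994), 373–389.
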